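\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title[Rate optimal weighted reduced rank estimators]{Weighted reduced rank estimators are rate optimal over all non-explosive error correction models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of reduced rank estimators for cointegrated processes mostly concerns a fixed process of integration order one and a sample size tending to infinity. This leaves out the situations in which the rank is uncertain. We give a finite sample theory whose only condition on the dynamics is that no root is explosive. For Gaussian errors with unknown covariance, dimension $p$ and sample size at least a constant times $p$, weighted and post-selection reduced rank estimators satisfy an oracle inequality. It bounds their total prediction risk by a universal constant times $(r+1)p$, where $r$ is the unknown rank, and this is the minimax rate. The bound has no logarithmic factor and does not depend on eigenvalue gaps, integration orders, condition numbers or initial values. We also show that Johansen's test statistics are bounded in probability uniformly over the non-explosive null hypothesis. The main step is an exponential inequality for the least squares error of an arbitrary vector autoregression, obtained from a discrete form of Bode's sensitivity integral. Weaker versions hold for non-Gaussian errors.
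\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

We observe $Y_0,\dots,Y_T\in\R^p$ from the vector error correction model (VECM)
\begin{equation}\label{eq:vecm}
\Delta Y_t=\Pi Y_{t-1}+Z_t ,
\end{equation}
whose errors are i.i.d.\ with mean zero and unknown positive definite covariance $\Sigma$. The procedure of \citet{joh95} selects the rank $r$ of $\Pi$ by likelihood ratio tests and then estimates $\Pi$ by reduced rank regression. \citet{hd22} stress that the first step is unreliable when $p$ is large or some cointegration relations are weak. They propose to weight the eigenvectors of the regression instead of selecting them, and they find empirically that this improves prediction.

Their theorems, like the classical ones, fix $p$ and $\Pi$ and let $T\to\infty$. In that limit the rank is eventually known. To understand rank uncertainty one needs a bound that holds at given $p$ and $T$, uniformly in $\Pi$. The obstacle is that the set of $I(1)$ models of rank $r$ is not closed. Its closure contains models of lower rank, models with seasonal unit roots, and processes integrated of order up to $r+1$. Near these models the sample covariance of the regressors does not concentrate and can be arbitrarily ill conditioned.

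\subsection{Literature Review}

For regression with a fixed design, \citet{bsw11} show that thresholding singular values attains the prediction risk $rp$ adaptively. \citet{nw11} treat low rank autoregressions with a stability margin, and \citet{mpp26} study low rank drifts of Ornstein--Uhlenbeck processes. For the VECM, \citet{ls19} select the rank by a Lasso when $p$ grows like a small power of $T$. When $p$ is proportional to $T$, \citet{ow18} find the limiting spectrum in Johansen's eigenvalue problem and \citet{bg22} test for the absence of cointegration. These two papers do not bound the risk of an estimator.

The null distribution of the rank test depends on nuisance parameters \citep{joh02,nie04}. \citet{nie09} obtains rates for the eigenvalues beyond the $I(1)$ case, at fixed parameter values. \citet{hd23} give uniform approximations for fixed $p$. They require the roots near the unit circle to be near $1$ and to have well conditioned eigenvectors.

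The closest finite sample results are those of \citet{sim18} and \citet{sr19} on least squares; see \citet{tsi23} for a survey. They cover non-explosive systems, but they involve the log-determinant of a Gramian, as does the martingale inequality of \citet{aps11}. The available bound on that term is of order $p^2\log T$ for a single Jordan block, and it also grows with the condition number of the Jordan basis. The resulting bound on the total prediction error is then of order $p^3\log T$ or larger. \citet{cqrz26} show that no nontrivial scale invariant bound holds for general adapted regressors in dimension above one. Removing the log-determinant therefore requires more than the martingale property.

\subsection{Our contribution}

The first contribution is an exponential inequality for the normalized least squares error, valid for every Gaussian vector autoregression (Theorem \ref{thm:gauss}). If no root is explosive, the $k$ largest squared singular values of this error sum to at most a universal constant times $(k+r)p$. In particular the total prediction error of least squares is of order $p^2$, as if the design were fixed. The argument used for fixed designs cannot give this, since a single squared singular value can be of order $p^2$ (Theorem \ref{thm:op}).

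The second contribution is an oracle inequality for weighted reduced rank estimators (Theorem \ref{thm:oracle}). If $T\ge Cp$, it gives
\[
\E\sum_{t=1}^T\|\Sigma^{-1/2}(\hat\Pi_w-\Pi)Y_{t-1}\|^2\le C\Big(p+\sum_{i=1}^p\min(\mu_i,p)\Big)\le C(r+1)p
\]
for every non-explosive Gaussian model. Here $\mu_i$ is the strength of the $i$'th cointegration relation. No estimator has a better worst case rate (Theorem \ref{thm:lower}).

The third contribution is a bound on the rank test statistics that is uniform over the null hypothesis (Theorem \ref{thm:test}). Except for the oracle inequality in expectation, the upper bounds extend to sub-Gaussian errors at the cost of a squared logarithm of $p$, and to errors with four moments at the cost of a factor $p$.

The proofs combine several known ideas. We pass to a periodic process, as in \citet{bg22}. We use two arguments on leverage scores from \citet{coh15}. We integrate the likelihood against a prior \citep{cat07} that is learned on the other half of the sample \citep{mgg19}. The new element is Lemma \ref{lem:bode}. It is a form of Bode's integral \citep{fl85} that remains true on the Fourier frequencies after any small set of them is deleted.

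\subsection{Organization}

Section \ref{sec:pre} states the assumptions. Section \ref{sec:noise} bounds the least squares error and Section \ref{sec:est} applies the bounds to tests and estimators. Section \ref{sec:con} concludes, and Section \ref{sec:proofs} contains the proofs. The Appendix treats higher lags and collects auxiliary results.

\subsection{Notation}

We write $M^\top$ and $M^*$ for the transpose and the conjugate transpose. The singular values of $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, and $\|M\|$ and $\|M\|_F$ are its operator and Frobenius norms. We use the norms
\[
\|M\|_{(k)}=\Big(\sum_{i\le k}\sigma_i^2(M)\Big)^{1/2}=\max_O\|O^\top M\|_F ,
\]
where $O$ ranges over matrices with $k$ orthonormal columns. For $k\ge\rank M$ we put $\|M\|_{(k)}=\|M\|_F$. For a square matrix $A$ with eigenvalues $a_i$, let $h(A)=\sum_i\log^+|a_i|$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

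\section{Preliminaries}\label{sec:pre}

The initial value $Y_0$ is an arbitrary fixed vector. Put $X_t=\Sigma^{-1/2}Y_t$, $U_t=\Sigma^{-1/2}Z_t$, $\Gamma=\Sigma^{-1/2}\Pi\Sigma^{1/2}$ and $A=I+\Gamma$, so that $X_t=AX_{t-1}+U_t$. The following is our only condition on the dynamics.

\begin{assumption}\label{as:roots}
All eigenvalues of $I+\Pi$ have modulus at most $1$. Equivalently, $h(A)=0$.
\end{assumption}

\begin{assumption}\label{as:err}
One of the following holds.
\begin{itemize}
\item[(G)] $U_t$ is Gaussian.
\item[(S)] The coordinates of $U_t$ are independent and $\E\exp(U_{t,i}^2/K^2)\le2$.
\item[(M)] $\Var(U_t^\top HU_t)\le K\|H\|_F^2$ for all symmetric $H$, where $K\ge2$.
\end{itemize}
\end{assumption}

Condition (M) holds for some $K$ whenever the fourth moments are finite. For a failure probability $\gamma\in(0,1/2]$ we define
\[
b=\begin{cases}1+p^{-1}\log(1/\gamma)&\text{under (G)},\\ K^4\log^2(2Kp/\gamma)&\text{under (S)},\\ Kp/\gamma&\text{under (M)}.\end{cases}
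\]

Collect the data in the $p\times T$ matrices $X=(X_0,\dots,X_{T-1})$, $U=(U_1,\dots,U_T)$ and $D=(\Delta X_1,\dots,\Delta X_T)=\Gamma X+U$. Let $P$ be the orthogonal projection onto the row space of $X$, and put
\[
N=UP .
\]
We measure the error of an estimator $\hat\Pi$ by the prediction loss
\[
\cL(\hat\Pi)=\sum_{t=1}^T\|\Sigma^{-1/2}(\hat\Pi-\Pi)Y_{t-1}\|^2 .
\]
This loss is invariant under linear changes of coordinates. For least squares it equals $\|N\|_F^2$.

\section{Uniform Bounds for the Least Squares Error}\label{sec:noise}

\subsection{Gaussian Errors}

The first theorem makes no assumption on $\Pi$ or $T$.

\begin{theorem}\label{thm:gauss}
Assume \textnormal{(G)} and $\rank\Pi\le r$. Then, for $1\le k\le p$,
\[
\log\E\exp\big(c\|N\|_{(k)}^2\big)\le C\big((k+r)p+Th(A)\big).
\]
\end{theorem}

Under Assumption \ref{as:roots}, it follows that $\|N\|_F^2\le C(p^2+x)$ with probability at least $1-e^{-x}$. This is the order of a $\chi^2$ variable with $p^2$ degrees of freedom, which is the law of $\|N\|_F^2$ for a fixed design. The term $Th(A)$ cannot be dropped. If $p\ge2$ and $A$ is a multiple of the identity with a root outside the unit circle, then least squares is inconsistent \citep{pm13} and $\|N\|_F^2$ grows linearly in $T$.

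For a fixed design one also has $\E\|N\|^2\le Cp$, and the analysis of \citet{bsw11} rests on this. The next result shows that this bound fails for autoregressions. Hence the term $rp$ in Theorem \ref{thm:gauss} cannot be dropped either.

\begin{theorem}\label{thm:op}
For every $p\ge17$ and all sufficiently large $T$, there is a Gaussian model satisfying Assumption \ref{as:roots} in which $\E\|N\|^2\ge cp^2$.
\end{theorem}

Theorem \ref{thm:gauss} says that such large singular values are few, and that their total is no larger than the cost of estimating a matrix of rank $r$.

\subsection{Non-Gaussian Errors}

\begin{theorem}\label{thm:nong}
Let Assumption \ref{as:err} hold and let $\rank\Pi\le r$. With probability at least $1-\gamma$,
\[
\|N\|_{(k)}^2\le C\big(b(k+r)p+Th(A)\big)\qquad\text{for all }1\le k\le p .
\]
\end{theorem}

In particular, for fixed $p$ and a fixed law of $U_t$ with four moments, $\|N\|_F^2$ is bounded in probability uniformly over $T$, $Y_0$, $\Sigma$ and all non-explosive $\Pi$.

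\section{Estimation Under Rank Uncertainty}\label{sec:est}

In this section the errors have a density and $T\ge4p$, so that the matrices inverted below are almost surely nonsingular. Let $S_{YY}$, $S_{\Delta YY}$ and $S_{\Delta Y\Delta Y}$ be the sample second moments of $Y_{t-1}$ and $\Delta Y_t$. Johansen's eigenvalues $1>\hat\lambda_1\ge\dots\ge\hat\lambda_p$ and eigenvectors $\hat g_i$ solve
\[
S_{\Delta YY}^\top S_{\Delta Y\Delta Y}^{-1}S_{\Delta YY}\,\hat g_i=\hat\lambda_iS_{YY}\hat g_i,\qquad \hat g_i^\top S_{YY}\hat g_j=\delta_{ij}.
\]
We put $\hat\rho_i=\hat\lambda_i/(1-\hat\lambda_i)$. For weights $w\in[0,1]^p$, which may depend on the data, the weighted reduced rank estimator of \citet{hd22} is
\[
\hat\Pi_w=S_{\Delta YY}\sum_{i=1}^pw_i\hat g_i\hat g_i^\top .
\]
The weights $w_i=\mathbf 1_{\{i\le k\}}$ give the reduced rank estimator $\hat\Pi_k$.

\subsection{Rank Selection}

\begin{theorem}\label{thm:test}
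Let Assumptions \ref{as:roots} and \ref{as:err} hold, let $\rank\Pi\le r$, and let $T\ge Cb(r+1)p$. With probability at least $1-\gamma$, the following hold.
\begin{itemize}
\item[(i)] If $r<p$, the trace and maximum eigenvalue statistics satisfy
\[
-T\sum_{i>r}\log(1-\hat\lambda_i)\le Cbp^2,\qquad -T\log(1-\hat\lambda_{r+1})\le Cb(r+1)p .
\]
\item[(ii)] $\cL(\hat\Pi_k)\le Cbkp$ for all $k\ge r$.
\item[(iii)] Every estimator satisfies $\|\Sigma^{-1/2}(\hat\Pi-\Pi)\Sigma^{1/2}\|_F^2\le8\cL(\hat\Pi)/T$.
\end{itemize}
\end{theorem}

By (i), there are critical values not depending on $T$ that control the level over the whole non-explosive null hypothesis. This includes weakly cointegrated and nearly $I(2)$ processes. Sequential testing with these values overestimates the rank with probability at most $\gamma$.

Parts (ii) and (iii) with $k=r=p$ concern least squares. They show that, for isotropic Gaussian errors, every transition matrix of spectral radius at most one is recovered to Frobenius error $\epsilon\le1$ from $C(p^2+p\log(1/\gamma))/\epsilon^2$ observations.

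\subsection{Weighted Reduced Rank Estimators}

Let $\tau>0$ and $\kappa\ge1$. We say that the weights have \emph{threshold} $\tau$ if
\begin{equation}\label{eq:weights}
w_i\le p^{-1/2}\ \text{ whenever }\hat\rho_i\le\tau,\qquad(1-w_i)^2\hat\rho_i\le\kappa\tau\ \text{ for all }i .
\end{equation}
We write $\hat r=\#\{i:\hat\rho_i>\tau\}$.

\begin{example}
The weights $w_i=\mathbf 1_{\{\hat\rho_i>\tau\}}$ satisfy \eqref{eq:weights} with $\kappa=1$. They give the post-selection estimator for the maximum eigenvalue test with the common critical value $T\log(1+\tau)$. The continuous weights $w_i=(1-\tau/\hat\rho_i)_+$ also satisfy \eqref{eq:weights} with $\kappa=1$.
\end{example}

\begin{example}
The sigmoid weights of \citet{hd22}, with the maximum eigenvalue statistic and the critical value $T\log(1+2\tau)$, are
\[
w_i=\tfrac12+\tfrac12\operatorname{erf}\Big(a_0T\log\frac{1+\hat\rho_i}{1+2\tau}\Big).
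\]
They satisfy \eqref{eq:weights} with $\kappa=4$ if $\tau\le1$ and $a_0T\tau\ge3\sqrt{\log(ep)}$. Indeed, $1-\operatorname{erf}(x)\le e^{-x^2}$ for $x\ge0$. The logarithm above is at most $-\tau/3$ when $\hat\rho_i\le\tau$. By concavity in $\tau$, it is at least $\tau\log((1+y)/3)$ when $\hat\rho_i=y\tau\ge4\tau$.
\end{example}

Let $\mu_1\ge\dots\ge\mu_p$ be the eigenvalues of $\Gamma\,\E(XX^\top)\Gamma^\top$, and define
\[
\cR=\sum_{i=1}^p\min(\mu_i,p)=\min_{\Gamma_0}\big\{\E\|(\Gamma-\Gamma_0)X\|_F^2+p\rank\Gamma_0\big\}.
\]
Thus $\cR$ is the best trade-off between the bias from discarding a relation and the cost $p$ of estimating it. Clearly $\cR\le p\rank\Pi$.

A threshold can be found by simulation. Let $W_t=U_1+\dots+U_t$ be a standard Gaussian random walk, and let $\lambda^0$ be the largest squared uncentred sample canonical correlation between $U_t$ and $(W_{t-1}^\top,1)^\top$. Let $\tau_\gamma$ be the $(1-\gamma)$-quantile of $\lambda^0/(1-\lambda^0)$. It depends only on $p$, $T$ and $\gamma$.

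\begin{theorem}\label{thm:oracle}
Let Assumption \ref{as:roots} hold, let $r=\rank\Pi$, and let the weights have threshold $\tau=ap/T$.
\begin{itemize}
\item[(i)] Under \textnormal{(G)}, if $T\ge Cp$ and $a\ge C$, then
\[
\E\,\cL(\hat\Pi_w)\le C\kappa a\,(\cR+p).
\]
\item[(ii)] Under Assumption \ref{as:err}, if $T\ge Cbp$ and $a\ge Cb$, then $\hat r\le2r$ and $\cL(\hat\Pi_w)\le C\kappa a(r+1)p$ with probability at least $1-\gamma$.
\item[(iii)] Under \textnormal{(G)}, if $T\ge Cbp$ and $\tau=\tau_\gamma$, then $\hat r\le2r$ and $\cL(\hat\Pi_w)\le C\kappa b(r+1)p$ with probability at least $1-2\gamma$.
\end{itemize}
\end{theorem}

The rank need not be estimated correctly, and $\Pi$ need not have low rank exactly. A relation with $\mu_i$ much smaller than $p$ costs only a multiple of $\mu_i$. The estimator in (iii) involves no unspecified constant. The rate $rp$ cannot be improved, even within the classical model.

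\begin{theorem}\label{thm:lower}
Let $1\le r\le p$, $\Sigma=I$ and $Y_0=0$, and assume \textnormal{(G)}. For every estimator $\hat\Pi$,
\[
\sup_\Pi\E\,\cL(\hat\Pi)\ge r(2p-r-1)/2 .
\]
The supremum is over the matrices of rank $r$ for which $I+\Pi$ has $p-r$ eigenvalues equal to $1$ and all others inside the unit circle.
\end{theorem}

\section{Conclusion}\label{sec:con}

With a threshold of order $p/T$, Johansen's eigenvalue problem yields estimators that are minimax rate optimal over all non-explosive Gaussian models, simultaneously for all ranks $r\ge1$. The assumptions on integration order and on separation of the eigenvalues, which are needed for the limit distributions, are not needed for the risk.

We have not optimized the constants, so the critical values in Theorem \ref{thm:test} are conservative. The loss is evaluated on the observed regressors, and we do not bound the forecast error at time $T+1$. Our results cover smooth weights and hard selection alike. They show that the gain from smoothing is at most a constant factor in worst case risk, but they do not determine that factor. Finally, we do not know whether the extra factors under (S) and (M) are needed.

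\section{Proofs}\label{sec:proofs}

We prove Theorem \ref{thm:gauss} for the more general system
\begin{equation}\label{eq:state}
X_t=AX_{t-1}+BU_t+f_t\in\R^n ,
\end{equation}
where $X_0$ and the $f_t$ are deterministic and $U_t\in\R^p$. Now $P$ projects onto the span of the rows of $X=(X_0,\dots,X_{T-1})$ and of $m$ further deterministic vectors in $\R^T$.

\begin{theorem}\label{thm:state}
Assume \textnormal{(G)} and $\rank(A-\lambda I)\le r\le n$ for some real $\lambda$. Then, for $1\le k\le p$,
\[
\log\E\exp\big(c\|UP\|_{(k)}^2\big)\le C\big((k+r)(n+m+p)+Th(A)\big).
\]
\end{theorem}

Theorem \ref{thm:gauss} is the case $n=p$, $B=I$, $\lambda=1$, $f_t=0$ and $m=0$.

We first pass to the frequency domain. This step does not use normality. Let $\cZ$ be the set of $T$'th roots of unity. If the rows of $\tilde X$ span the range of $P$, then
\begin{equation}\label{eq:var}
\|O^\top UP\|_F^2=\sup_\Theta\big\{\|O^\top U\|_F^2-\|O^\top U-\Theta\tilde X\|_F^2\big\}.
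\end{equation}
Hence $\|UP\|_{(k)}$ is lower semicontinuous in $\tilde X$. Replacing $A$ by $\theta A$ with $\theta<1$ preserves the rank condition and does not increase $h(A)$. Letting $\theta\uparrow1$ and using Fatou's lemma, we may assume in Theorems \ref{thm:state} and \ref{thm:nong} that $A$ has no eigenvalue in $\cZ$.

The recursion $X^\circ_t=AX^\circ_{t-1}+BU_t$ then has a unique solution with $X^\circ_0=X^\circ_T$. We have
\[
X_t-X_t^\circ=A^t(X_0-X_0^\circ)+\sum_{j\le t}A^{t-j}f_j .
\]
By the Cayley--Hamilton theorem, each coordinate of the first term solves a fixed linear recurrence of order $n$. So the range of $P$ lies in the span of the rows of $(X^\circ_{t-1})_{t\le T}$ and of $2n+m$ deterministic real vectors.

Apply the unitary transform $u_z=T^{-1/2}\sum_{t=1}^Tz^{-t}U_t$, $z\in\cZ$, to all these sequences. By periodicity, $(X^\circ_{t-1})$ is mapped to $R(z)u_z$, where $R(z)=(zI-A)^{-1}B$. The transformed regressors are therefore
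\[
\xi_z=\begin{pmatrix}R(z)u_z\\ \eta_z\end{pmatrix}\in\mathbb C^q,\qquad q=3n+m,
\]
with $\eta_z$ deterministic. Fix a real $p\times k$ matrix $O$ with orthonormal columns. For $\Theta=(\Theta_1,\Theta_2)\in\mathbb C^{k\times q}$, partitioned like $\xi_z$, define
\begin{align*}
\ell_z(\Theta)&=\|O^\top u_z\|^2-\|O^\top u_z-\Theta\xi_z\|^2=\|u_z\|^2-\|G_zu_z-O\Theta_2\eta_z\|^2,\\
\Psi_z(\Theta)&=\log\det\tfrac12(I+G_z^*G_z),\qquad\text{where }G_z=I-O\Theta_1R(z).
\end{align*}
By \eqref{eq:var} and Parseval's identity,
\begin{equation}\label{eq:freq}
\|O^\top UP\|_F^2\le\sup_{\Theta\text{ real}}\sum_{z\in\cZ}\ell_z(\Theta).
\end{equation}
For real $\Theta$, both $\ell_z$ and $\Psi_z$ are unchanged when $z$ is replaced by $\bar z$. The next lemma is the only place where the roots of the system matter.

\begin{lemma}\label{lem:bode}
Let $\nu=r+2k$. For every $\Theta$ and every $\cB\subset\cZ$,
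\[
\sum_{z\in\cZ\setminus\cB}\Psi_z(\Theta)\ge-C\nu(\nu+|\cB|)-Th(A).
\]
\end{lemma}

\begin{proof}
We have
\[
g(z):=\det G_z=\frac{\det(zI-A-BO\Theta_1)}{\det(zI-A)} .
\]
Both $A-\lambda I$ and $A+BO\Theta_1-\lambda I$ have rank at most $r+k$. After cancelling powers of $z-\lambda$, the function $g$ is thus a ratio of monic polynomials of equal degree at most $\nu$. Its poles are eigenvalues of $A$.

Let $\psi(x)=\log((1+e^{2x})/2)$, an increasing convex function with $\psi(0)=0$. Since $G_z-I$ has rank at most $k$, at most $2k\le\nu$ singular values of $G_z$ differ from $1$. Convexity gives
\[
\Psi_z(\Theta)=\sum_i\psi\big(\log\sigma_i(G_z)\big)\ge\nu\,\psi\big(\nu^{-1}\log|g(z)|\big)\ge\nu\phi(z),
\]
where $\phi$ is the truncated function of Lemma \ref{lem:jensen}. That lemma bounds the sum of $\phi$ over $\cZ$ from below. Since $\phi\le C$, deleting $\cB$ lowers the sum by at most $C|\cB|$.
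\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:state}]
Let $\cZ_+=\{z\in\cZ:\operatorname{Im}z>0\}$. The vectors $u_z$, $z\in\cZ_+$, are independent with density $\pi^{-p}e^{-\|u\|^2}$. They are independent of the real standard normal vectors $u_z$ with $z\in\cZ\cap\{\pm1\}$. A Gaussian integral gives, for every complex $\Theta$,
\begin{equation}\label{eq:laplace}
\E\exp\big(\tfrac12\ell_z(\Theta)+\Psi_z(\Theta)\big)\le1,\qquad z\in\cZ_+ .
\end{equation}
Indeed, equality holds if $\Theta_2\eta_z=0$, and completing the square shows that a shift can only lower the integral.

Fix $\delta>0$. For $\cJ\subset\cZ_+$ put $S_\cJ=\delta I+\sum_{z\in\cJ}\xi_z\xi_z^*$. Let $\hat\Theta$ maximize $\sum_{\cZ_+}\ell_z(\Theta)-\delta\|\Theta\|_F^2$ over real $\Theta$, and let $J$ be the maximum. Optimality along the ray through $\hat\Theta$ gives $J=\tr\hat\Theta S_{\cZ_+}\hat\Theta^*$.

\emph{Step 1: splitting the frequencies.} Let $\cI$ be a uniformly random subset of $\cZ_+$, independent of the data, with complement $\cI'$. For $\cJ\in\{\cI,\cI'\}$ and $z\in\cZ_+\setminus\cJ$, put $e_z=\xi_z^*S_\cJ^{-1}\xi_z$. Then $e_z/(1+e_z)=\xi_z^*S_{\cJ\cup\{z\}}^{-1}\xi_z$. Averaging over the split for fixed data, as in \citet{coh15}, gives
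\[
\E_\cI\sum_{z\notin\cJ}\frac{e_z}{1+e_z}=\E_\cI\sum_{z\in\cJ}\xi_z^*S_\cJ^{-1}\xi_z\le q .
\]
Put $e=\sum_{\cZ_+}\min(e_z,1)$. Then $\E_\cI e\le4q$. So the event $\mathcal A=\{e\le8q\}$ has conditional probability at least $1/2$ given the data. Call $z$ \emph{good} if $e_z\le1$ and \emph{bad} otherwise. On $\mathcal A$ at most $8q$ frequencies in $\cZ_+$ are bad.

\emph{Step 2: exponential moments.} Condition on the split and on $(u_y)_{y\in\cJ}$, and write $\E'$ and $\mathbb P'$ for the conditional expectation and probability. Let $z\notin\cJ$ and $a_z=\min(\E'e_z,1)$. The variable $e_z$ is the squared norm of a Gaussian vector, so $\E'e_z^2\le3(\E'e_z)^2$ and $\E'e_z^3\le15(\E'e_z)^3$. The Paley--Zygmund inequality gives $\E'\min(e_z,1)\ge a_z/24$. Hence
\begin{equation}\label{eq:lev}
\E'\exp(-\min(e_z,1))\le\exp(-a_z/48),\qquad\mathbb P'(e_z>1)\le15a_z^3 .
\end{equation}
Define
\[
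\chi_z(\Theta)=\begin{cases}\frac12\ell_z(\Theta)+\Psi_z(\Theta)&\text{if $z$ is good},\\ \frac12\|O^\top u_z\|^2-2k&\text{if $z$ is bad}.\end{cases}
\]
We use \eqref{eq:laplace} on the good event. On the bad event we use H\"older's inequality, \eqref{eq:lev} and $\E\exp(\frac34\|O^\top u_z\|^2)=4^k$. This gives
\[
\E'\exp\chi_z(\Theta)\le1+\exp(-2k)\,4^{2k/3}\,15^{1/3}a_z\le\exp(a_z).
\]
Let $\pi_\cJ$ be the complex Gaussian law on $\mathbb C^{k\times q}$ with density proportional to $\exp(-\frac18\tr\Theta S_\cJ\Theta^*)$. By conditional independence and Fubini's theorem, the variables
\[
\Lambda_\cJ=\int\exp\Big(\sum_{z\notin\cJ}(\chi_z(\Theta)-a_z)\Big)\pi_\cJ(d\Theta),\qquad
\tilde\Lambda_\cJ=\exp\sum_{z\notin\cJ}\Big(\frac{a_z}{48}-\min(e_z,1)\Big)
\]
have expectation at most $1$.

\emph{Step 3: recentring at $\hat\Theta$.} For each realization, a change of variables and Jensen's inequality give
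\begin{equation}\label{eq:pac}
\log\Lambda_\cJ\ge\sum_{z\notin\cJ}\Big(\int\chi_z(\hat\Theta+\Theta)\,\pi_\cJ(d\Theta)-a_z\Big)-\tfrac18\tr\hat\Theta S_\cJ\hat\Theta^* .
\end{equation}
The $\pi_\cJ$-mean of $\ell_z(\hat\Theta+\Theta)$ is $\ell_z(\hat\Theta)-8ke_z$. By the Cauchy--Binet formula, $\Psi_z$ is the logarithm of a sum of squared moduli of polynomials in $\Theta$, so it is plurisubharmonic. Since $\pi_\cJ$ is invariant under $\Theta\mapsto\exp(i\theta)\Theta$, the mean of $\Psi_z(\hat\Theta+\Theta)$ is at least $\Psi_z(\hat\Theta)$. For bad $z$ we use $\|O^\top u_z\|^2\ge\ell_z(\hat\Theta)$.

Add \eqref{eq:pac} for $\cI$ and $\cI'$. Since $S_\cI+S_{\cI'}\preceq2S_{\cZ_+}$ and $\sum_{\cZ_+}\ell_z(\hat\Theta)\ge J$, we obtain
\[
\log(\Lambda_\cI\Lambda_{\cI'})\ge\tfrac12J-\tfrac14J+\sum_{z\text{ good}}\Psi_z(\hat\Theta)-4ke-\sum_{z\in\cZ_+}a_z .
\]
Here $\sum a_z=48e+48\log(\tilde\Lambda_\cI\tilde\Lambda_{\cI'})$. Apply Lemma \ref{lem:bode} with $\cB$ consisting of the bad frequencies, their conjugates and the real frequencies. On $\mathcal A$ this yields
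\[
\tfrac14J\le C\nu(\nu+q)+Th(A)+\log(\Lambda_\cI\Lambda_{\cI'})+48\log(\tilde\Lambda_\cI\tilde\Lambda_{\cI'}).
\]
Divide by $98$, exponentiate and apply H\"older's inequality. Since $J$ does not depend on the split,
\[
\E\exp(J/392)\le2\,\E\big[\exp(J/392)\mathbf 1_{\mathcal A}\big]\le2\exp\big(C\nu(\nu+q)+Th(A)\big).
\]

\emph{Step 4: conclusion.} As $\delta\downarrow0$, $J$ increases to a limit $J_0$, which satisfies the same bound. By \eqref{eq:freq}, $\|O^\top UP\|_F^2$ is at most $2J_0$ plus an independent $\chi^2$ variable with at most $2k$ degrees of freedom. Hence
\[
\log\E\exp\big(\|O^\top UP\|_F^2/784\big)\le C\nu(\nu+q)+Th(A).
\]
The matrices $O$ have a $1/2$-net in operator norm with at most $5^{kp}$ elements. Since $\|H^\top UP\|_F\le\|H\|\,\|UP\|_{(k)}$ for every $p\times k$ matrix $H$, the norm $\|UP\|_{(k)}$ is at most twice the maximum of $\|O^\top UP\|_F$ over the net. Summing over the net and using $\nu\le n+2p$ completes the proof.
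\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
Let $d\ge4$ be the largest even number with $4d+1\le p$, and let $z_j=\exp(2\pi ij/T)$. We take $\Sigma=I$ and $A$ block diagonal. The first block has size $d$ and initial value $0$, with ones on the diagonal and a number $\theta$ just below it. The second block is the companion matrix of $(x-1)^{d+1}\prod_{0<|j|\le d}(x-z_j)$, started at $\theta$ times a cyclic vector. The remaining coordinates are random walks.

Let $u$ be the first row of $U$, and define $(\mathsf Sy)_t=\sum_{s<t}y_s$. As $\theta\to\infty$, the rescaled rows of $X$ in the first block converge to $\mathsf Su,\dots,\mathsf S^du$. Those in the second block converge to a basis of the space $\mathcal V$ spanned by the polynomials of degree at most $d$ and the sinusoids with frequencies $z_1,\dots,z_d$.

Let $u'$ be $u$ with the frequencies $|j|\le d$ removed. Modulo $\mathcal V$, the vector $\mathsf S^lu$ with $l\le d$ equals the result of applying the Fourier multiplier $(z-1)^{-l}$ to $u'$. Let $g$ be a real polynomial in $(z-1)^{-1}$ of degree at most $d$ with constant term $1$. The limiting row space then contains the vector $y$ obtained by applying $1-g$ to $u'$. By lower semicontinuity and Fatou's lemma,
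\[
\liminf_{\theta\to\infty}\E\|uP\|^2\ge\E\big(2\langle u,y\rangle-\|y\|^2\big)=\sum_{|j|>d}\big(1-|g(z_j)|^2\big),
\]
where $j$ runs over $(-T/2,T/2]$.

Put $Q(x)=\cos((d+1)\arccos x)/((d+1)x)$, an even polynomial of degree $d$. It satisfies $|Q(x)|\le\min\{1,1/((d+1)|x|)\}$ on $[-1,1]$, and $|Q(i\beta)|\ge1$ for real $\beta$. With $\beta=\tan(\pi d/T)$, choose
\[
g(z)=Q\Big(i\beta\frac{z+1}{z-1}\Big)\Big/Q(i\beta).
\]
At $z_j$ the argument of $Q$ is $\beta\cot(\pi j/T)$. It lies in $[-1,1]$ for $|j|>d$ and tends to $d/j$ as $T\to\infty$. So all terms of the sum are nonnegative, and for large $T$ those with $d<|j|<d(d+1)/2$ are at least $3/4$. The sum is then at least $3d^2/8\ge cp^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nong}]
Under (G) the claim follows from Theorem \ref{thm:gauss} and a union bound over $k$. For the other cases we use \eqref{eq:freq} with $q=3p$. It suffices to bound $\sum_\cZ\ell_z(\Theta)-\delta\|\Theta\|_F^2$ over all $k$, $O$ and real $\Theta$, with a bound and a probability that do not depend on $\delta>0$.

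\emph{Step 1: reweighting.} This step adapts the reweighting lemma of \citet{coh15}. Let $\epsilon\in(0,1)$ and $\Phi_z=\E\xi_z\xi_z^*$. Minimize
\[
\log\det\Big(\delta I+\sum_z\omega_z\Phi_z\Big)-\epsilon\sum_z\log\omega_z
\]
over $\omega\in(0,1]^\cZ$ with $\omega_z=\omega_{\bar z}$. The minimum is attained, since the function tends to infinity if some $\omega_z\to0$. At the minimizer, put
\[
\bar S=\delta I+\sum_z\omega_z\Phi_z,\qquad\zeta_z=\omega_z^{1/2}\bar S^{-1/2}\xi_z,\qquad\epsilon_z=\E\|\zeta_z\|^2 .
\]
The first order conditions give $\epsilon_z\le\epsilon$, with equality on $\cB=\{z:\omega_z<1\}$. Since $\sum\epsilon_z\le q$, we have $|\cB|\le q/\epsilon$.

\emph{Step 2: a deterministic bound.} Let $Q_1$, $Q_2$ and $Q_3$ be the centred versions of
\[
\sum_{z\in\cZ}\zeta_z\zeta_z^*,\qquad\sum_{z\in\cZ}\omega_z^{1/2}\zeta_zu_z^*,\qquad\sum_{z\in\cB}u_zu_z^* .
\]
Since $\ell_z\le\|O^\top u_z\|^2$, we have $\sum(1-\omega_z)\ell_z\le k(|\cB|+\|Q_3\|)$. Put $H_z=O\Theta_1R(z)$ and $x=\|\Theta\bar S^{1/2}\|_F$, so that $x^2\ge\sum\omega_z\|H_z\|_F^2$. If $\|Q_1\|\le1/2$, then
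\begin{align*}
\sum_z\omega_z\ell_z(\Theta)-\delta\|\Theta\|_F^2&\le2\sum_z\omega_z\operatorname{Re}\tr H_z+2\sqrt k\,\|Q_2\|x-\tfrac12x^2\\
&\le\sum_z\omega_z\big(2\operatorname{Re}\tr H_z-\tfrac14\|H_z\|_F^2\big)+4k\|Q_2\|^2 .
\end{align*}
The inequality $\log\det M\le\tr(M-I)$ shows that the bracket is at most $-8\Psi_z(\Theta/4)$. Write $\omega_z=\int_0^1\mathbf 1_{\{\omega_z>y\}}dy$ and apply Lemma \ref{lem:bode} for each $y$. Altogether, if $\|Q_1\|\le1/2$,
\begin{equation}\label{eq:red}
\sum_z\ell_z(\Theta)-\delta\|\Theta\|_F^2\le C(k+r)p/\epsilon+4k\|Q_2\|^2+k\|Q_3\|+8Th(A).
\end{equation}
We take $\epsilon=c/b$. It remains to show that, with probability at least $1-\gamma$,
\begin{equation}\label{eq:three}
\|Q_1\|\le1/2,\qquad\|Q_2\|^2\le Cbp,\qquad\|Q_3\|\le Cbp .
\end{equation}
The entries of these matrices are polynomials of degree at most two in $U$. We compare them with the Gaussian case, in which distinct pairs $\{z,\bar z\}$ are independent.

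\emph{Step 3: condition \textnormal{(M)}.} A quadratic form $\sum_{s,t}U_s^\top M_{st}U_t$ with $M_{st}=M_{ts}^\top$ has variance $\sum_t\Var(U_t^\top M_{tt}U_t)+2\sum_{s\ne t}\|M_{st}\|_F^2$. This is at most $K/2$ times its Gaussian value. The variance of a polynomial of degree two is therefore at most $K$ times its Gaussian value. Hence
\[
\E\|Q_1\|_F^2\le CK\sum_z\epsilon_z^2\le CK\epsilon q,\quad\E\|Q_2\|_F^2\le CKpq,\quad\E\|Q_3\|_F^2\le CKp^2q/\epsilon .
\]
Markov's inequality gives \eqref{eq:three} if $c$ is small.

\emph{Step 4: condition \textnormal{(S)}.} Let $s=4\log(2Kp/\gamma)$, so that $\epsilon=16c/(K^4s^2)$. Apply Lemma \ref{lem:mom}(i). Then apply Lemma \ref{lem:mom}(ii) separately to $\cZ_+$, to its conjugate and to the real frequencies. With $\vartheta=(q/\epsilon)^{1/s}\le Cc^{-1/4}$, this gives
\begin{gather*}
\|Q_1\|_{L^s}\le CK^2\big(\sqrt{s\epsilon}+s^2\epsilon\vartheta\big),\qquad
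\|Q_2\|_{L^s}\le CK^2\big(\sqrt{sp}+s^2\sqrt{p\epsilon}\,\vartheta\big),\\
\|Q_3\|_{L^s}\le CK^2\big(\sqrt{spq/\epsilon}+s^2p\vartheta\big).
\end{gather*}
For small $c$ the first bound is less than $1/6$. The other two are at most $C\sqrt{bp}$ and $Cbp$. Each $\|Q_j\|$ exceeds three times its $L^s$ norm with probability at most $3^{-s}\le\gamma/3$, and \eqref{eq:three} follows.
\end{proof}

We now turn to the estimators. Let $V$ be the $T\times p$ matrix with columns $T^{-1/2}(Y_0,\dots,Y_{T-1})^\top\hat g_i$. They form an orthonormal basis of the row space of $X$. Put
\[
F=DV,\qquad M=\Gamma XV,\qquad\Omega=D(I-P)D^\top=UU^\top-NN^\top .
\]
Then $F=M+UV$, and $UV$ has the same singular values and left singular vectors as $N$. Also $DD^\top=FF^\top+\Omega$, and the eigenvalue problem says that $F^\top(DD^\top)^{-1}F=\operatorname{diag}(\hat\lambda_i)$. It follows that
\begin{equation}\label{eq:diag}
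F^\top\Omega^{-1}F=\operatorname{diag}(\hat\rho_i),\qquad\cL(\hat\Pi_w)=\|F\operatorname{diag}(w)-M\|_F^2 .
\end{equation}

\begin{lemma}\label{lem:det}
Let the weights have threshold $\tau$, and let $L\ge p$. Put
\[
\hat\cR=\sum_i\min(\sigma_i^2(M),p),\qquad\mathcal H_L(N)=\sum_i(\sigma_i^2(N)-L)_+=\max_{k\ge0}\big(\|N\|_{(k)}^2-kL\big).
\]
If $UU^\top\preceq2TI$, then
\[
\cL(\hat\Pi_w)\le C\big(\mathcal H_L(N)+(\hat r+\hat\cR/p+1)(L+\kappa T\tau)\big).
\]
If $UU^\top\succeq\frac T2I$, $T\ge8L$ and $T\tau\ge24L$, then $\hat r\le\hat\cR/p+\mathcal H_L(N)/L$.
\end{lemma}

\begin{proof}
Let $M_0$ be obtained from $M$ by keeping the singular values above $\sqrt p$. Then $\rank M_0\le\hat\cR/p$, $\|M-M_0\|_F^2\le\hat\cR$ and $\|M-M_0\|^2\le p$. Write $\operatorname{diag}(w)=W_1+W_2$, where $W_1$ keeps the indices with $\hat\rho_i>\tau$. By \eqref{eq:weights}, \eqref{eq:diag} and $\Omega\preceq2TI$,
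\[
\|FW_2\|_F^2\le2T\tau,\qquad\|F(I-W_1)\|^2\le2\kappa T\tau .
\]
The matrix $FW_1-M_0=UV+(M-M_0)-F(I-W_1)$ has rank at most $j=\hat r+\rank M_0$. Therefore
\[
\|FW_1-M_0\|_F=\|FW_1-M_0\|_{(j)}\le(\mathcal H_L(N)+jL)^{1/2}+\hat\cR^{1/2}+(2j\kappa T\tau)^{1/2}.
\]
The triangle inequality gives the first claim.

At most $\mathcal H_L(N)/L$ squared singular values of $N$ exceed $2L$. Let $x$ be a unit vector orthogonal to the corresponding left singular vectors and to the columns of $M_0$. Then $\|F^\top x\|^2\le(\sqrt p+\sqrt{2L})^2\le6L$ and $x^\top\Omega x\ge T/2-2L\ge T/4$. So $x^\top(FF^\top-\tau\Omega)x\le0$. By \eqref{eq:diag}, $\hat r$ is the number of positive eigenvalues of $FF^\top-\tau\Omega$, and the second claim follows.
\end{proof}

We also need the event
\[
\mathcal U=\{\tfrac T2I\preceq UU^\top\preceq2TI\}.
\]
If $T\ge Cbp$, it has probability at least $1-\gamma/4$. This follows from \citet[Theorem 4.6.1]{ver18} under (G) and (S), and from $\E\|UU^\top-TI\|_F^2\le KTp^2$ under (M). Under (G) with $T\ge Cp$, its complement has probability at most $2e^{-cT}$.

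Let Assumption \ref{as:roots} hold and $T\ge Cbp$. By Theorem \ref{thm:nong}, there is a universal $C_0\ge1$ such that, with $L=C_0bp$, the event
\[
\mathcal G=\mathcal U\cap\{\|N\|_{(k)}^2\le(k+r)L\text{ for all }k\}
\]
has probability at least $1-\gamma/2$. On $\mathcal G$ we have $\mathcal H_L(N)\le rL$ and $\hat\cR\le rp$.

\begin{proof}[Proof of Theorem \ref{thm:test}]
On $\mathcal G$ we have $\|N\|^2\le(r+1)L\le T/4$, so $\frac T4I\preceq\Omega\preceq2TI$. Since $\rank M\le r$,
\[
-T\log(1-\hat\lambda_{r+i})\le T\hat\rho_{r+i}\le4\sigma_{r+i}^2(F)\le4\sigma_i^2(N).
\]
This proves (i).

Let $F_k$ be $F$ with all but its first $k$ columns set to zero. By \eqref{eq:diag}, it is a best approximation of $F$ of rank at most $k$ in the norm $\|\Omega^{-1/2}\cdot\|_F$. For $k\ge r$ we compare it with $M$ and expand the squares. As $F_k-M$ has rank at most $2k$, this gives $\|\Omega^{-1/2}(F_k-M)\|_F\le2\|\Omega^{-1/2}N\|_{(2k)}$. Hence $\cL(\hat\Pi_k)\le32\|N\|_{(2k)}^2\le96kL$, which is (ii).

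For (iii), consider the event $\mathcal G$ for the sample of size $T-1$. The residual matrix of that sample is the residual from regressing $X_t$ on $X_{t-1}$, so it is at most $\sum_{t=1}^{T-1}X_tX_t^\top$. Thus $XX^\top\succeq\frac{T-1}4I\succeq\frac T8I$, which implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Part (ii) is Lemma \ref{lem:det} on $\mathcal G$.

For (iii) we use a rank perturbation argument in the spirit of \citet{ow18}. Let $\alpha_\perp$ be a $p\times(p-r)$ matrix of full rank with $\alpha_\perp^\top\Gamma=0$. Then $\alpha_\perp^\top\Delta X_t=\alpha_\perp^\top U_t$ and $\alpha_\perp^\top X_{t-1}=\alpha_\perp^\top(X_0+W_{t-1})$. So the row space of $D$ has a subspace of codimension $r$ inside that of $U$. Likewise, the row space of $X$ has a subspace of codimension $r$ inside that of $(W_{t-1}^\top,1)^\top$. The $\hat\lambda_i$ are the squared singular values of the product of the projections onto the row spaces of $D$ and $X$. Passing to the two subspaces changes this product by a matrix of rank at most $2r$. Hence $\hat\lambda_{2r+1}\le\lambda^0$ if $2r<p$, and $\hat r\le2r$ with probability at least $1-\gamma$.

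Let $P_0$ project onto the row space of $(W_{t-1}^\top,1)^\top$. By Theorem \ref{thm:state} with $A=I$, $r=0$ and $k=m=1$, the event $\mathcal U\cap\{\|UP_0\|^2\le Cbp\}$ has probability at least $1-\gamma$. On it, $\lambda^0/(1-\lambda^0)\le4\|UP_0\|^2/T$. Thus $T\tau_\gamma\le Cbp$, and the first part of Lemma \ref{lem:det} gives (iii).

For (i), let $L=C_1p$ with $C_1$ a large universal constant. On $\mathcal U$, Lemma \ref{lem:det} gives
\[
\cL(\hat\Pi_w)\le C\kappa a\big(\hat\cR+\mathcal H_L(N)+p\big).
\]
On the complement we use the bound $\cL(\hat\Pi_w)\le2(1+p\kappa\tau)\|U\|_F^2$, which follows from \eqref{eq:weights} and \eqref{eq:diag}. By the Cauchy--Schwarz inequality, the complement contributes at most $C\kappa a$ to the expectation.

Let $\Gamma_0$ attain the minimum in the definition of $\cR$. Put $r_0=\rank\Gamma_0$, $A_0=I+\Gamma_0$ and $\cE=\E\|(\Gamma-\Gamma_0)X\|_F^2$, so that $\cR=\cE+r_0p$. Since $\hat\cR\le\|(\Gamma-\Gamma_0)X\|_F^2+r_0p$, we have $\E\hat\cR\le\cR$.

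It remains to bound $\E\mathcal H_L(N)$, which we do by a change of measure. The matrix $N_0=(D-\Gamma_0X)P$ is a function of the path, and $N=N_0-(\Gamma-\Gamma_0)X$. Hence
\[
\mathcal H_L(N)\le2\mathcal H_{L/2}(N_0)+2\|(\Gamma-\Gamma_0)X\|_F^2 .
\]
Let $\mathbb P_0$ be the law of the path with $\Gamma_0$ in place of $\Gamma$ and the same $X_0$. Under $\mathbb P_0$, Theorem \ref{thm:gauss} applies to $N_0$. Summing over $k$, we get for large $C_1$
\[
\E_0\exp\big(c\,\mathcal H_{L/2}(N_0)\big)\le2\exp\big(C(r_0p+Th(A_0))\big).
\]
The Kullback--Leibler divergence of the true law from $\mathbb P_0$ is $\cE/2$. The Donsker--Varadhan inequality therefore gives
\[
c\,\E\mathcal H_{L/2}(N_0)\le\cE/2+\log2+C\big(r_0p+Th(A_0)\big).
\]
The matrix $A_0$ may be explosive, but $Th(A_0)\le8r_0p+2\cE$ by Lemma \ref{lem:expl}. Thus $\E\mathcal H_L(N)\le C(\cR+1)$, which completes the proof.
\end{proof}

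\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $A=I+\Pi$ be lower triangular, with $A_{ii}=0$ for $i\le r$ and $A_{ii}=1$ for $i>r$. In row $i$, let the first $m_i=\min(i-1,r)$ entries be free, and set all other off-diagonal entries to zero. Every such $\Pi$ has rank $r$ and the required eigenvalues.

Give the free entries independent priors, $\mathcal N(0,s_i^2)$ in row $i$. Let $S_i$ be the Gram matrix of the first $m_i$ rows of $X$. The posterior covariance of the free entries in row $i$ is $(S_i+s_i^{-2}I)^{-1}$. So the Bayes risk is at least
\[
\sum_{i=2}^p\E\tr S_i(S_i+s_i^{-2}I)^{-1}.
\]
The matrix $S_i$ is almost surely invertible, and its law depends only on the $s_j$ with $j<i$. Choosing $s_2,s_3,\dots$ large in turn, we can bring the sum arbitrarily close to $\sum_im_i=r(2p-r-1)/2$.
\end{proof}

\begin{appendix}

\section{Multiple Lags}

Suppose that $Y_t$ is a Gaussian autoregression of order $d$ with $m$ deterministic regressors, and that no root is explosive. Its companion form is a system \eqref{eq:state} with $n=pd$. Theorem \ref{thm:state} with $r=n$ and $k=p$ shows that the prediction loss of least squares satisfies
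\[
\|UP\|_F^2\le C\big(n(n+m)+x\big)
\]
with probability at least $1-e^{-x}$.

Consider any true hypothesis on the coefficients, such as a bound on the cointegration rank. Its likelihood ratio statistic against the unrestricted model is at most
\[
T\log\frac{\det UU^\top}{\det\Omega}\le T\tr(\Omega^{-1}UPU^\top),\qquad\Omega=U(I-P)U^\top .
\]
If $T\ge C(n(n+m)+x)$, then $\Omega\succeq\frac T4I$ on the intersection of $\mathcal U$ with the event above. So the statistic is at most $C(n(n+m)+x)$ with probability at least $1-3e^{-x}$.

\section{Auxiliary results}

\begin{lemma}\label{lem:jensen}
There is a universal $v_0\ge1$ with the following property. Let $g=g_1/g_2$, where $g_1$ and $g_2$ are coprime monic polynomials of equal degree at most $\nu$, and $\nu\ge1$. Let $h$ be the sum of $\log^+|y|$ over the zeros $y$ of $g_2$. Put $v=\nu^{-1}\log|g|$ and $\phi=\psi(\min(v,v_0))$, where $\psi(x)=\log((1+e^{2x})/2)$. Then
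\[
\sum_{z\in\cZ}\phi(z)\ge-C\nu-Th/\nu .
\]
\end{lemma}

\begin{proof}
Integrals are over the unit circle with respect to normalized arc length, which we denote by $|\cdot|$. The function $\phi$ is continuous with values in $[-\log2,\psi(v_0)]$. Each value in the interior of this interval corresponds to an equation $|g_1|^2=t|g_2|^2$, which has at most $2\nu$ solutions on the circle unless $\phi$ is constant. So $\phi$ has total variation at most $C\nu$, and $\sum_\cZ\phi\ge T\int\phi-C\nu$. It remains to show that $\int\phi\ge-h/\nu$.

Let $E=\{v>1\}$. If $|E|>1/2$, then $\int\phi\ge(\psi(1)-\log2)/2>0$. Assume therefore that $|E|\le1/2$. Since $\psi(x)=x+\log\cosh x$,
\[
\phi\ge v-(v-v_0)_++\mathbf 1_E\log\cosh1 .
\]
Jensen's formula gives $\int v\ge-h/\nu$. So it suffices to choose $v_0$ such that
\begin{equation}\label{eq:jn}
\int(v-v_0)_+\le|E|\log\cosh1 .
\end{equation}

The functions $z\mapsto\log|z-y|$ have BMO norms bounded uniformly in $y\in\mathbb C$. Indeed, for $y\neq0$ and $|z|=1$ we have $|z-y|^2=(1-|y|)^2+|y|\,\big|z-y/|y|\big|^2$. Up to a bounded term and an additive constant, $\log|z-y|$ is thus a rotation of the BMO function $\log|z-1|$, truncated from below. Hence $\|v\|_{\mathrm{BMO}}\le C$.

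Consider the maximal dyadic arcs $Q$ with $|Q\cap E|>|Q|/2$. They are disjoint, they cover $E$ up to a null set, and their total length is at most $2|E|$. Each has a parent $Q'$ on at least half of which $v\le1$. So the mean of $v$ over $Q'$ is at most $1+2\|v\|_{\mathrm{BMO}}$. The John--Nirenberg inequality \citep[Chapter VI]{gar07} gives $\int_{Q'}(v-v_0)_+\le Ce^{-cv_0}|Q'|$. Summing over $Q$ and taking $v_0$ large proves \eqref{eq:jn}.
\end{proof}

\begin{lemma}\label{lem:expl}
Let Assumption \ref{as:roots} hold and let $T\ge2p$. Let $A_0$ be a real matrix with $\rank(A_0-I)=r_0$, and put $\cE=\E\|(A-A_0)X\|_F^2$. Then $Th(A_0)\le8r_0p+2\cE$.
\end{lemma}

\begin{proof}
Put $E_j=(A-A_0)A^{j-1}$. Then $\cE\ge\sum_{j<T}(T-j)\|E_j\|_F^2$, so $\sum_{j\le T/2}\|E_j\|_F^2\le2\cE/T$. Let $l=\lfloor T/(2p)\rfloor\ge T/(4p)$, and let $y_1,\dots,y_p$ be the eigenvalues of $A^l$. By Newton's interpolation formula, modulo the characteristic polynomial of $A^l$,
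\[
x^n\equiv\sum_{j<p}c_{nj}\prod_{i\le j}(x-y_i).
\]
Here $c_{nj}$ is the sum of the $\binom nj$ monomials of degree $n-j$ in $y_1,\dots,y_{j+1}$. Since $|y_i|\le1$, the matrix $A^{nl}$ is a linear combination of $I,A^l,\dots,A^{(p-1)l}$ whose coefficients have total modulus at most $\sum_j\binom nj2^j\le3^n$.

Therefore the block $(E_{nl+1},\dots,E_{nl+l})$ has squared Frobenius norm at most $9^n\cdot2\cE/T$. With $\varrho=6^{1/l}$, summing over the blocks gives
\[
\sum_{j\ge1}\varrho^{-2j}\|E_j\|_F^2\le\frac{8\cE}{3T}.
\]
For $|z|=\varrho$, put $E(z)=\sum_jE_jz^{-j}=(A-A_0)(zI-A)^{-1}$. Then
\[
2\log\Big|\frac{\det(zI-A_0)}{\det(zI-A)}\Big|=2\log|\det(I+E(z))|\le2\operatorname{Re}\tr E(z)+\|E(z)\|_F^2 .
\]
Average over the circle $|z|=\varrho$. By Jensen's formula and Parseval's identity, the eigenvalues $a_i$ of $A_0$ satisfy $\sum_i\log^+(|a_i|/\varrho)\le4\cE/(3T)$. At most $r_0$ of them differ from $1$. Hence $h(A_0)\le r_0\log\varrho+4\cE/(3T)$, and $\log\varrho\le8p/T$.
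\end{proof}

The last lemma collects two standard moment bounds. For a random matrix or vector $Q$ we write $\|Q\|_{L^s}=(\E\|Q\|^s)^{1/s}$.

\begin{lemma}\label{lem:mom}
\textnormal{(i)} Let $x$ have independent coordinates with mean zero, variance one and $\E\exp(x_i^2/K^2)\le2$, and let $y$ be standard Gaussian. For every polynomial $f$ of degree at most two with values in a normed space, and every $s\ge1$,
\[
\|f(x)-\E f(x)\|_{L^s}\le CK^2\|f(y)-\E f(y)\|_{L^s}.
\]
\textnormal{(ii)} Let $(\alpha_j,\beta_j)$ be independent pairs of jointly Gaussian vectors, real or complex, each of dimension at most $q$, where $q\ge2$. Put $a_j=\E\|\alpha_j\|^2$ and $b_j=\E\|\beta_j\|^2$. For $s\ge2\log(2q)$,
\begin{multline*}
\Big\|\sum_j(\alpha_j\beta_j^*-\E\alpha_j\beta_j^*)\Big\|_{L^s}\le C\sqrt s\,\Big(\Big\|\sum_jb_j\E\alpha_j\alpha_j^*\Big\|+\Big\|\sum_ja_j\E\beta_j\beta_j^*\Big\|\Big)^{1/2}\\+Cs^2\Big(\sum_j(a_jb_j)^{s/2}\Big)^{1/s}.
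\end{multline*}
\end{lemma}

\begin{proof}
Part (i) is the usual reduction in proofs of the Hanson--Wright inequality; see \citet{alm20}. Split $f-\E f$ into its linear, diagonal and off-diagonal parts. Averaging over sign changes shows that, at $y$, each part has at most twice the $L^s$ norm of the whole. In each part, decoupling \citep[Theorem 3.1.1]{dg99}, symmetrization and the contraction principle \citep[Lemmas 6.3 and 4.6]{lt91} allow us to replace $x_i$ by $CKy_i$ and $x_i^2-1$ by $CK^2(y_i^2-1)$.

For (ii) we use Theorem A.1 of \citet{cgt12}. It states that independent, symmetrically distributed Hermitian matrices $H_j$ of dimension $n\ge3$ satisfy, for $s\ge2\log n$,
\[
\Big\|\sum_jH_j\Big\|_{L^s}\le\sqrt{es}\,\Big\|\sum_j\E H_j^2\Big\|^{1/2}+2es\,\big(\E\max_j\|H_j\|^s\big)^{1/s}.
\]
Symmetrize, and apply this to the Hermitian dilations of $\pm\alpha_j\beta_j^*$. Gaussian moment comparison gives $\E\|\beta_j\|^2\alpha_j\alpha_j^*\preceq3b_j\E\alpha_j\alpha_j^*$, the same with $\alpha_j$ and $\beta_j$ exchanged, and $\|\alpha_j\beta_j^*\|_{L^s}\le Cs\sqrt{a_jb_j}$. The claim follows.
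\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2011)]{aps11}
Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{Advances in Neural Information Processing Systems} 24, 2011.

\bibitem[Adamczak et~al.(2020)]{alm20}
R. Adamczak, R. Lata{\l}a and R. Meller. Hanson--Wright inequality in Banach spaces. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.

\bibitem[Bunea et~al.(2011)]{bsw11}
F. Bunea, Y. She and M. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. \emph{Ann. Statist.} 39, 2011.

\bibitem[Bykhovskaya and Gorin(2022)]{bg22}
A. Bykhovskaya and V. Gorin. Cointegration in large VARs. \emph{Ann. Statist.} 50, 2022.

\bibitem[Catoni(2007)]{cat07}
O. Catoni. \emph{PAC-Bayesian Supervised Classification}. IMS Lecture Notes 56, 2007.

\bibitem[Chen et~al.(2012)]{cgt12}
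R. Y. Chen, A. Gittens and J. A. Tropp. The masked sample covariance estimator: an analysis using matrix concentration inequalities. \emph{Inf. Inference} 1, 2012.

\bibitem[Chen et~al.(2026)]{cqrz26}
F. Chen, J. Qian, A. Rakhlin and N. Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628, 2026.

\bibitem[Cohen et~al.(2015)]{coh15}
M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. \emph{Innovations in Theoretical Computer Science}, 2015.

\bibitem[de~la Pe\~na and Gin\'e(1999)]{dg99}
V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem[Freudenberg and Looze(1985)]{fl85}
J. S. Freudenberg and D. P. Looze. Right half plane poles and zeros and design tradeoffs in feedback systems. \emph{IEEE Trans. Automat. Control} 30, 1985.

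\bibitem[Garnett(2007)]{gar07}
J. B. Garnett. \emph{Bounded Analytic Functions}. Revised first edition, Springer, 2007.

\bibitem[Holberg and Ditlevsen(2022)]{hd22}
C. Holberg and S. Ditlevsen. Weighted reduced rank estimators under cointegration rank uncertainty. arXiv:2208.04779, 2022.

\bibitem[Holberg and Ditlevsen(2023)]{hd23}
C. Holberg and S. Ditlevsen. Uniform inference for cointegrated vector autoregressive processes. arXiv:2306.03632, 2023.

\bibitem[Johansen(1995)]{joh95}
S. Johansen. \emph{Likelihood-Based Inference in Cointegrated Vector Autoregressive Models}. Oxford University Press, 1995.

\bibitem[Johansen(2002)]{joh02}
S. Johansen. A small sample correction for the test of cointegrating rank in the vector autoregressive model. \emph{Econometrica} 70, 2002.

\bibitem[Ledoux and Talagrand(1991)]{lt91}
M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

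\bibitem[Liang and Schienle(2019)]{ls19}
C. Liang and M. Schienle. Determination of vector error correction models in high dimensions. \emph{J. Econometrics} 208, 2019.

\bibitem[Marushkevych et~al.(2026)]{mpp26}
D. Marushkevych, F. Pina and M. Podolskij. Weighted nuclear elastic net estimation of (near-) low-rank drift matrices in Ornstein--Uhlenbeck processes. arXiv:2608.12838, 2026.

\bibitem[Mhammedi et~al.(2019)]{mgg19}
Z. Mhammedi, P. Gr\"unwald and B. Guedj. PAC-Bayes un-expected Bernstein inequality. \emph{Advances in Neural Information Processing Systems} 32, 2019.

\bibitem[Negahban and Wainwright(2011)]{nw11}
S. Negahban and M. J. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Ann. Statist.} 39, 2011.

\bibitem[Nielsen(2004)]{nie04}
B. Nielsen. On the distribution of likelihood ratio test statistics for cointegration rank. \emph{Econometric Rev.} 23, 2004.

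\bibitem[Nielsen(2009)]{nie09}
B. Nielsen. Test for cointegration rank in general vector autoregressions. Nuffield College Economics Paper 2009-W10, 2009.

\bibitem[Onatski and Wang(2018)]{ow18}
A. Onatski and C. Wang. Alternative asymptotics for cointegration tests in large VARs. \emph{Econometrica} 86, 2018.

\bibitem[Phillips and Magdalinos(2013)]{pm13}
P. C. B. Phillips and T. Magdalinos. Inconsistent VAR regression with common explosive roots. \emph{Econometric Theory} 29, 2013.

\bibitem[Sarkar and Rakhlin(2019)]{sr19}
T. Sarkar and A. Rakhlin. Near optimal finite time identification of arbitrary linear dynamical systems. \emph{International Conference on Machine Learning}, 2019.

\bibitem[Simchowitz et~al.(2018)]{sim18}
M. Simchowitz, H. Mania, S. Tu, M. I. Jordan and B. Recht. Learning without mixing: towards a sharp analysis of linear system identification. \emph{Conference on Learning Theory}, 2018.

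\bibitem[Tsiamis et~al.(2023)]{tsi23}
A. Tsiamis, I. Ziemann, N. Matni and G. J. Pappas. Statistical learning theory for control: a finite-sample perspective. \emph{IEEE Control Syst.} 43, 2023.

\bibitem[Vershynin(2018)]{ver18}
R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
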